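\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title{An existence and rigidity theorem for ball polyhedra in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Cauchy and Alexandrov classify convex polyhedra up to congruence by metrics on the sphere. We give such a classification for ball polyhedra, the intersections of finitely many unit balls in $\R^3$. Gluing together the normal cones at the vertices produces a spherical cone metric. We show that every such metric with at least three cone points and all cone angles below $2\pi$ arises, and we determine when it arises only once. It follows that standard ball polyhedra are determined by their face angles, and simple standard ones by their dihedral angles, as conjectured by Bezdek and Nasz\'odi. Without simplicity, the last statement is false.
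\end{abstract}

\keywords{Ball polyhedron, Cauchy's theorem, Alexandrov's theorem, Gauss image, global rigidity.}
\subjclass[2020]{52C25, 52A30, 52B10}
\maketitle

\section{Introduction}

We write $\B[x]$ and $\Sp(x)$ for the closed unit ball and the unit sphere with center $x\in\R^3$, and put $\Sp^2=\Sp(0)$. For a finite sequence $X=(x_1,\dots,x_n)$ of points, let $\B[X]=\bigcap_i\B[x_i]$. If $P=\B[X]$ has non-empty interior, it is called a \emph{ball polyhedron}. We always suppose that $n\geq3$, and that $X$ is \emph{reduced}, meaning that omitting any one of the balls enlarges $P$.

The \emph{faces} of $P$ are the sets $F_i=P\cap\Sp(x_i)$. A \emph{vertex} is a point on three or more faces, and an \emph{edge} is a component of some $F_j\cap F_k$, $j\ne k$, that has more than one point. \emph{Dihedral angles} along the edges and \emph{face angles} at the vertices are measured with tangent planes and tangent lines. One calls $P$ \emph{simple} if each vertex lies on exactly three faces, and \emph{standard} if its vertices, edges and faces, together with $\emptyset$ and $P$, form a lattice. Two intersecting faces of a standard ball polyhedron meet in a single vertex or a single edge. For background, see \cite{BLNP07} and \cite{KMP10}.

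The combinatorial types of standard ball polyhedra are known. By \cite{BLNP07} and the theorem of Almohammad, L\'angi and Nasz\'odi \cite{ALN22}, their edge-graphs are the $3$-connected simple plane graphs, exactly as in Steinitz's theorem. The metric theory, which should correspond to the theorems of Cauchy and Alexandrov \cite{Ale05}, was begun by Bezdek and Nasz\'odi \cite{BN06}. They proved that the face lattice and the face angles of a standard ball polyhedron determine its dihedral angles. They conjectured that a simple standard ball polyhedron is determined up to congruence by its face lattice and its dihedral angles, and later proved a local version of this \cite{BN13}. Two further questions concern arbitrary standard ball polyhedra with a given face lattice: whether the dihedral angles determine the face angles \cite[Problem~1.1]{BN13}, and whether the face angles determine the polyhedron \cite[Problem~1.3]{Bez12}. Global rigidity has been established for face angles when all faces are triangles \cite{BN06}, and within the classes of normal and basic ball polyhedra \cite{Bez12,Bez26}. In those two classes the face structure can be read off from the convex hull of the centers, so that the classical theorems apply.

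We settle the conjecture and both questions by way of a classification of all ball polyhedra. The outer unit normals of $P$ at a vertex $v$ form a convex spherical polygon $\sigma_v\subset\Sp^2$. For each edge $vv'$, the polygons $\sigma_v$ and $\sigma_{v'}$ have corresponding sides of equal length. Gluing along these sides gives the \emph{Gauss image} of $P$. It is a $2$-sphere with a \emph{spherical cone metric}: it is locally isometric to $\Sp^2$, except at finitely many cone points, one for each face. For a Euclidean convex polyhedron this construction always yields $\Sp^2$. For a compact hyperbolic polyhedron all cone angles exceed $2\pi$, and Rivin and Hodgson \cite{RH93} characterized these polyhedra by their Gauss images. Ball polyhedra account for the cone angles below $2\pi$.

\begin{thm}\label{thm:main}
Let $M$ be a $2$-sphere with a spherical cone metric having at least three cone points.
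\begin{enumerate}
\item[(i)] $M$ is the Gauss image of a ball polyhedron if and only if all its cone angles are less than $2\pi$.
\item[(ii)] The congruence classes of ball polyhedra with Gauss image $M$ form a compact connected set.
\item[(iii)] A ball polyhedron $P$ is determined up to congruence by its Gauss image if and only if each edge of $P$ is the entire intersection of the two faces containing it. In particular, every standard ball polyhedron is so determined.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rigid}
Let $P$ and $Q$ be standard ball polyhedra with isomorphic face lattices.
\begin{enumerate}
\item[(i)] If corresponding face angles are equal, then $P$ and $Q$ are congruent.
\item[(ii)] If $P$ is simple and corresponding dihedral angles are equal, then $P$ and $Q$ are congruent.
\end{enumerate}
\end{thm}

The next result answers \cite[Problem~1.1]{BN13} in the negative. It also shows that the rigidity theorem of \cite{Bez26} does not extend to standard ball polyhedra in $\R^3$, a question raised there.

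\begin{thm}\label{thm:example}
There are two non-congruent standard ball polyhedra with the face lattice of the triangular bipyramid whose corresponding dihedral angles are equal. Their corresponding face angles are not all equal.
\end{thm}

The proof of Theorem~\ref{thm:main} uses the continuity method of Alexandrov, as does \cite{RH93}. The usual starting point of that method, a uniqueness theorem obtained by Cauchy's sign counting, is not available here, and the map taking a ball polyhedron to its Gauss image is not even locally injective. Instead, we count the preimages of a generic metric. We show that their number does not change when the combinatorial type changes, and we compute it by letting one face disappear. The infinitesimal input is a theorem of Izmestiev and Schlenker \cite{IS10}. The idea of applying their work to the farthest-point Delaunay complex of the centers is due to Bezdek and Nasz\'odi \cite{BN13}.

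Section~\ref{sec:prelim} sets up the spaces of polyhedra and of metrics, and collects the basic properties of the map between them. In Section~\ref{sec:main} we state the counting result, Theorem~\ref{thm:count}, and derive Theorems~\ref{thm:main} and~\ref{thm:rigid} from it. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The type of a ball polyhedron}

Let $P=\B[X]$. For $y\in\R^3$, let $I(y)$ be the set of indices of the centers farthest from $y$. If $y\in\bd P$, then $I(y)$ lists the faces containing $y$. We use the following basic facts; see \cite{BN06,KMP10}. The centers are the vertices of $\conv X$, so no three are collinear. Each face is an intersection of caps smaller than a hemisphere, and is a spherically convex disk. The vertices, edges and faces form a cell decomposition of $\bd P$, in which every edge has two distinct endpoints. Each face through a vertex $v$ contributes a facet to the tangent cone of $P$ at $v$, so the vertices of $\sigma_v$ are exactly the vectors $v-x_i$, $i\in I(v)$.

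The dual decomposition of the oriented sphere is denoted by $C(X)$ and called the \emph{type} of $X$. It has \emph{nodes} $1,\dots,n$. For each edge of $P$ in $F_j\cap F_k$ it has an edge joining $j$ and $k$, denoted by the same letter. For each vertex $v$ it has a \emph{cell} with node set $I(v)$, which is a combinatorial copy of $\sigma_v$. There may be parallel edges. A component of $F_j\cap F_k$ is either an edge, or a vertex in whose cell $jk$ is a diagonal. Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_v\bigl(|I(v)|-2\bigr)=2n-4.
\end{equation}

An edge $e\subset F_j\cap F_k$ is an arc of the circle $\Gamma_{jk}=\Sp(x_j)\cap\Sp(x_k)$. We denote its central angle by $\theta_e$ and put $\ell_e=\ell_{jk}=|x_j-x_k|$. Its radius is $\sqrt{1-\ell_e^2/4}$. The corresponding sides of the polygons $\sigma_v$ have length $2\arcsin(\ell_e/2)$, which is $\pi$ minus the dihedral angle along $e$. The angle of $\sigma_v$ at $v-x_i$ is $\pi$ minus the face angle of $F_i$ at $v$. The total geodesic curvature of $e$ on $\Sp(x_j)$ is $\ell_e\theta_e/2$. By the Gauss--Bonnet formula, the cone angle of the Gauss image at node $i$ is therefore $2\pi-\kappa_i$, where
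\begin{equation}\label{eq:kappa}
\kappa_i=\area(F_i)+\frac12\sum_{e\subset F_i}\ell_e\theta_e>0.
\end{equation}

\subsection{The spaces of polyhedra and of metrics}

Put $N=3n-6$. Let $\XX_n$ be the space of reduced sequences $X$ of $n$ points with $\inter\B[X]\neq\emptyset$, modulo orientation preserving isometries. We normalize so that $x_1=0$, $x_2$ is on the positive first axis, and $x_3$ is in the upper half of the first coordinate plane. Then $\XX_n$ is an open semialgebraic subset of $\R^N$.

We consider oriented spheres with a spherical cone metric and $n$ labeled points that include all cone points, up to isometries preserving the orientation and the labels. A sequence of these converges if its members are mapped to the limit by homeomorphisms that preserve orientation and labels and whose bi-Lipschitz constants tend to $1$. Let $\MM_n$ be the subspace where all $n$ cone angles are less than $2\pi$. By \eqref{eq:kappa}, the Gauss image defines a map
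\[
\Phi\colon\XX_n\to\MM_n.
\]

A \emph{triangulation} is a cell decomposition $T$ of the oriented sphere with nodes $1,\dots,n$ whose cells are triangles with three distinct nodes. Parallel edges are allowed. It has $N$ edges. For $\ell\in\R^N$, let $g_T(\ell)$ be the surface glued according to $T$ from non-degenerate convex spherical triangles with sides $2\arcsin(\ell_e/2)$, whenever these triangles exist. We need the following classical facts; see \cite{Ale05,LT92}.

\begin{prop}\label{prop:charts}
Each $g_T$ is continuous and locally injective. Near any $\ell$ with $g_T(\ell)\in\MM_n$, it is a homeomorphism onto an open subset of $\MM_n$. These charts make $\MM_n$ a connected $N$-dimensional manifold.
\end{prop}

Briefly, a geodesic triangulation persists uniquely under small changes of the metric, and an orientation preserving isometry that fixes three points is the identity, being conformal. By Alexandrov's theorem, each member of $\MM_n$ bounds a convex polytope (possibly a doubly covered polygon) with $n$ vertices in an open hemisphere of $\Sp^3$. This supplies a triangulation, and the vertex sequences of such polytopes form a connected set.

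Let $L_T(X)\in\R^N$ be the vector whose coordinate at an edge joining $j$ and $k$ is $|x_j-x_k|$. We say that one decomposition \emph{refines} another if it is obtained from it by drawing non-crossing diagonals (possibly none) in the cells. Clearly,
\begin{equation}\label{eq:chart}
\Phi(X)=g_T(L_T(X))\quad\text{whenever $T$ refines $C(X)$.}
\end{equation}

\begin{lem}\label{lem:local}
Let $X\in\XX_n$.
\begin{enumerate}
\item[(a)] If $Y$ is close to $X$, then $C(Y)$ refines $C(X)$. As $Y\to X$, the central angles of the new edges tend to $0$, and the others tend to their values at $X$. The map $\Phi$ is continuous.
\item[(b)] Suppose that one cell of $C(X)$ is a quadrilateral and all others are triangles. Then, near $X$, the configurations of type $C(X)$ form a smooth hypersurface $Z$. The two sides of $Z$ have as their types the two triangulations refining $C(X)$.
\end{enumerate}
\end{lem}

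\begin{proof}
(a) Identify the two boundaries by radial projection from a common interior point, and surround each vertex of $\B[X]$ by a small disk. Outside the disks at most two of the spheres meet, and they do so transversally, so the decomposition there changes by a small isotopy. Hence $C(Y)$ arises by subdividing the cells of $C(X)$. Each face of $\B[Y]$ is connected and reaches outside the disks, so no new nodes appear, and only diagonals are drawn. The corresponding edges of $\B[Y]$ lie in the disks. Continuity of $\Phi$ follows from \eqref{eq:chart}.

(b) Let the quadrilateral be the cell of $v$, with nodes $1,2,3,4$ in cyclic order. Let $v(Y)$ be the point of $\Sp(y_1)\cap\Sp(y_2)\cap\Sp(y_3)$ near $v$. The function $h(Y)=|v(Y)-y_4|-1$ is smooth and has non-zero gradient. If $h=0$, the quadrilateral persists. If $h<0$, then $123$ is a cell. If $h>0$, then $v(Y)\notin\B[Y]$, and by (a) the diagonal $24$ is drawn.
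\end{proof}

\subsection{Compactness}

\begin{lem}\label{lem:compact}
Let $X^m\in\XX_n$ converge to a sequence $X$ of $n$ points, and let $r\in\{n-1,n\}$, $r\geq3$. Suppose that in $\Phi(X^m)$ the distances between the cone points, and the numbers $\kappa_1,\dots,\kappa_r$, are bounded away from $0$. If $r<n$, suppose also that $\kappa_n\to0$. Then $X'=(x_1,\dots,x_r)$ belongs to $\XX_r$, and $\B[X^m]\to\B[X']$. If $r<n$, the diameter of the $n$th face tends to $0$.

In particular, $\Phi$ is proper, and hence closed.
\end{lem}

\begin{proof}
Write $P^m=\B[X^m]$, with faces $F_i^m$. We pass to subsequences freely. Two intersecting faces share a vertex, so their nodes lie in a common cell. Thus, for some $\delta>0$,
\begin{equation}\label{eq:apart}
|x_j^m-x_k^m|\geq\delta\quad\text{whenever $j\neq k$ and $F_j^m\cap F_k^m\neq\emptyset$.}
\end{equation}
Group the indices into \emph{clusters} according to the limits $x_i$. For large $m$, the faces of a cluster are pairwise disjoint by \eqref{eq:apart}. As $P^m$ is strictly convex, its boundary point with outer normal $u$ depends continuously on $u$. This gives the following, for large $m$.
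\begin{itemize}
\item[$(*)$] If $\Omega\subset\Sp^2$ is connected, and the boundary points of $P^m$ with a normal in $\Omega$ are covered by the faces of one cluster, then only one of these faces contains such points.
\end{itemize}
The set $\B[X]$ is a single point or has interior points. In both cases $P^m\to\B[X]$.

\emph{First}, suppose that $\B[X]=\{o\}$. The areas and perimeters of the faces tend to $0$, and the normals of $F_i^m$ tend to $u_i=o-x_i$. By \eqref{eq:kappa}, for each $i\le r$ the face $F_i^m$ has an edge $e_i$ whose central angle is bounded away from $0$. Its radius $\rho_i$ then tends to $0$, so the normal of its plane tends to $\pm u_i$. The intersection of the two balls defining $e_i$, and with it $P^m$, lies within distance $\rho_i^2$ of this plane.

Let $i,k\leq r$, with $\rho_k\leq\rho_i$, say. The arc $e_i$ has width at least a constant times $\rho_i$ in every direction of its own plane, and lies within distance $\rho_i^2$ of the plane of $e_k$. So the angle between the two planes tends to $0$, and $u_k=\pm u_i$. Since $r\geq3$, two of $u_1,\dots,u_r$ are equal to the same vector $u$. Let $J$ be their cluster. Put $w=u_n-u$ if $u_n\neq u$, and $w=-u$ otherwise. Then $\ip{w}{u}<0$, while $\ip{w}{u_l}>0$ for all $l\notin J$. Let $\Omega$ be a small cap around $u$. For large $m$, a boundary point on no face of $J$ has no normal in $\Omega$, while every face of $J$ has normals in $\Omega$. This contradicts $(*)$.

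\emph{Second}, suppose that $\B[X]$ has interior points. Then the radii of all edges are bounded away from $0$, and by \eqref{eq:kappa}, so is the diameter of $F_i^m$ for $i\leq r$. Let $G_i$ be the set of points of $\Sp(x_i)$ that are interior to $\B[x_l]$ for every $x_l\neq x_i$. By \eqref{eq:apart} there is such an $x_l$, so $G_i$ is an intersection of open caps smaller than a hemisphere. For $i\le r$, the faces $F_i^m$ converge to a spherically convex set with more than one point. The spherical midpoint $y_i$ of two of its points belongs to $G_i$.

Suppose that $x_i=x_k$ for distinct $i,k\leq r$. Let $\Omega\subset G_i-x_i$ be a compact connected set containing neighborhoods of $y_i-x_i$ and $y_k-x_i$. For large $m$, the boundary points of $P^m$ with a normal in $\Omega$ are close to $x_i+\Omega$, so they lie only on faces of the cluster of $i$. They include points of both $F_i^m$ and $F_k^m$, contrary to $(*)$. Hence $x_1,\dots,x_r$ are distinct, and the points $y_i$ show that $X'$ is reduced.

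If $r<n$, then by \eqref{eq:kappa} and \eqref{eq:apart} the perimeter of $F_n^m$ tends to $0$. So the spheres $\Sp(x_1),\dots,\Sp(x_r)$ cover $\bd\B[X]$ with the exception of at most one point. Being closed, they cover all of it, and $\B[X]=\B[X']$. Finally, $\XX_n$ is bounded, so the case $r=n$ shows that $\Phi$ is proper.
\end{proof}

\subsection{Twists}

Ball polyhedra in which two faces share several edges can be flexed \cite[Section~4]{BN06}. We need a precise form of this motion. Let $T$ be a triangulation refining $C(X)$, with two parallel edges $e,e'$ joining $j$ and $k$. Suppose that $e'$ is an edge of $C(X)$. If $e$ is not, put $\theta_e=0$. The closed curve $e\cup e'$ bounds two disks. Let $A$ and $A'$ be the sets of nodes in their interiors; both are non-empty. The \emph{twist} $X^t$ is obtained by rotating the centers $x_i$, $i\in A$, about the line $x_jx_k$ through the angle $t$. No edge of $T$ joins $A$ to $A'$, so $L_T(X^t)=L_T(X)$.

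\begin{lem}\label{lem:twist}
With a suitable sense of rotation, the following hold.
\begin{enumerate}
\item[(a)] For small $t>0$, and for all small $|t|$ if $\theta_e>0$, the type of $X^t$ is $C(X)$ with $e$ added, if it was missing. The central angles of $e$ and $e'$ are $\theta_e+t$ and $\theta_{e'}-t$, and the others are unchanged.
\item[(b)] If $C(X)=T$, then $X^t$ has type $T$ for $-\theta_e<t<\theta_{e'}$. For $t=-\theta_e$ and $t=\theta_{e'}$, it belongs to $\XX_n$, and its type is $T$ with $e$, respectively $e'$, deleted.
\end{enumerate}
In all these cases $\Phi(X^t)=\Phi(X)$.
\end{lem}

\begin{proof}
(a) Draw $e$ in $C(X)$ if it is missing. To each resulting cell assign the vertex of $P$ it comes from, rotated through $t$ if the cell is on the side of $A$. This point is at distance $1$ from the centers belonging to the cell. We claim that it is at distance less than $1$ from all other centers. This holds by continuity, except for the two halves of a cell cut by $e$.

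Let $v$ be the vertex of such a cell, and let $w$ be a tangent vector of $\Gamma_{jk}$ at $v$. It is orthogonal to $v-x_j$ and $v-x_k$, which span a diagonal of $\sigma_v$. So $w$ can be chosen with $\ip{w}{v-x_i}>0$ for $i\in I(v)\cap A$, and $\ip{w}{v-x_i}<0$ for $i\in I(v)\cap A'$. Rotate in the sense of $w$. The rotated copy of $v$ enters the balls of $I(v)\cap A'$. Relative to the rotated centers, the fixed copy moves in direction $-w$, and so enters the balls of $I(v)\cap A$. This proves the claim, and Lemma~\ref{lem:local}(a) identifies the type.

Only $e$ and $e'$ have one rotated and one fixed endpoint. Going around $\Gamma_{jk}$, we pass from a fixed to a rotated endpoint along one of them, and from a rotated to a fixed endpoint along the other. This gives the central angles.

(b) Take the maximal open interval around $0$ on which the type is $T$. By (a), it is contained in $(-\theta_e,\theta_{e'})$, and by \eqref{eq:chart}, $\Phi$ is constant on it. Since $\Phi$ is proper, the configurations at its endpoints belong to $\XX_n$. By Lemma~\ref{lem:local}(a), their types are obtained from $T$ by deleting the edges whose central angles tend to $0$. By maximality there is such an edge at each endpoint, and it can only be $e$ or $e'$.
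\end{proof}

\subsection{Infinitesimal rigidity}

We use the following theorem.

\begin{prop}[Izmestiev and Schlenker \cite{IS10}]\label{prop:IS}
Let $\TT$ be a triangulation of a convex $3$-polytope into tetrahedra, without new vertices. Regard the total dihedral angle $\omega_e$ around each interior edge $e$ as a function of the lengths of the interior edges, the boundary lengths being fixed. Then the matrix $H=(\partial\omega_e/\partial\ell_f)$, evaluated at the actual lengths, is positive definite.
\end{prop}

The sets on which $I(y)$ is constant form the farthest-point Voronoi diagram of $X$. If $X$ is not coplanar, the \emph{Delaunay cells} $\conv\{x_i: i\in I(w)\}$, where $w$ runs over the Voronoi vertices, tile $\conv X$ face to face. The facets of the cell of $w$ correspond to the Voronoi edges starting at $w$; see \cite{BN13}. We fix a triangulation $\TT$ of this tiling without new vertices. Let $\DD$ be the set of its tetrahedra that lie in the cells of the Voronoi vertices in $\inter P$. For $j\neq k$, let $V_{jk}=\{y: j,k\in I(y)\}$. This is a convex polyhedral set in the plane of $\Gamma_{jk}$. Its intersection with $P$ is its intersection with the disk bounded by $\Gamma_{jk}$, and $V_{jk}\cap\Gamma_{jk}=F_j\cap F_k$.

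Let $q=(q_1,\dots,q_n)$ be velocities of the centers, and write $\delta$ for the derivative in direction $q$. We say that $q$ is \emph{rigid on} a set of indices if it agrees there with an infinitesimal isometry, and \emph{trivial} if it is rigid on all indices. Suppose that $q$ is rigid on $I(v)$ for every vertex $v$ of $P$. Orient the edges in $F_j\cap F_k$ in the same sense along $\Gamma_{jk}$. The infinitesimal isometries at the two ends of such an edge $e$ differ by a rotation about the line $x_jx_k$. Let $\delta\theta_e$ be the angular velocity of the final one relative to the initial one. For a motion that preserves the type and the polygons $\sigma_v$, this is the derivative of $\theta_e$.

\begin{lem}\label{lem:inf}
If $q$ is rigid on $I(v)$ for every vertex $v$ of $P$, then $\sum_{e\subset F_j\cap F_k}\delta\theta_e=0$ for all $j\ne k$. If, in addition, $C(X)$ has no parallel edges, then $q$ is trivial.
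\end{lem}

\begin{proof}
We first show that $q$ is rigid on $I(w)$ for each Voronoi vertex $w\in\inter P$. Let $E$ be the set of edges of $\TT$ that are completely surrounded by tetrahedra of $\DD$. Any other edge of a tetrahedron of $\DD$ lies in a triangle that belongs to exactly one member of $\DD$. This triangle lies in a facet of a Delaunay cell, and the corresponding Voronoi edge starts in $\inter P$ but does not end there. So the Voronoi edge meets $\bd P$ at a vertex $v$ of $P$. Both ends of our edge belong to $I(v)$, and hence its length is stationary.

Put $z_e=\delta\ell_e$ for $e\in E$, and $z_e=0$ for the other interior edges of $\TT$. When the centers move, the angle around each $e\in E$ remains $2\pi$. Hence $(Hz)_e=\delta\omega_e=0$ for $e\in E$, and $z^{\top}Hz=0$. By Proposition~\ref{prop:IS}, $z=0$. So $q$ is rigid on every tetrahedron of $\DD$, and thus on each $I(w)$.

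Now suppose that $F_j\cap F_k$ contains an edge. The boundary of the convex region $V_{jk}\cap P$ consists alternately of edges of $P$ and of polygonal paths. Each corner $w$ of such a path, including its two ends, is a vertex of $P$ or a Voronoi vertex in $\inter P$. So $q$ is rigid on $I(w)$. Consecutive corners have at least three farthest centers in common, and these are not collinear. Therefore the same infinitesimal isometry occurs at all corners of a path, and the sum of the $\delta\theta_e$ telescopes to $0$.

If there are no parallel edges, then every $\delta\theta_e$ vanishes. As the edge-graph is connected, the same infinitesimal isometry occurs at all vertices.
\end{proof}

Call $X$ \emph{regular} if $C(X)$ is a triangulation without parallel edges. For $n\geq4$, this means that $\B[X]$ is simple and standard. The regular configurations form an open set $\RR_n\subset\XX_n$. If $X$ is regular of type $T$, then the differential of $L_T$ at $X$ is injective by Lemma~\ref{lem:inf}. So $L_T$ is a local diffeomorphism there, and $\Phi$ is a local homeomorphism on $\RR_n$.

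\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rigid}}\label{sec:main}

Let $\Sigma_n=\Phi(\XX_n\setminus\RR_n)$, a closed subset of $\MM_n$. The core of the paper is the following statement.

\begin{thm}\label{thm:count}
The set $\Sigma_n$ is nowhere dense, and every point of $\MM_n\setminus\Sigma_n$ has exactly one preimage under $\Phi$. Moreover, let $W\subset\MM_n$ be open and connected, and let $U$ be relatively open and closed in $\Phi^{-1}(W)$. Then $U$ contains either all or none of the preimages of the points of $W\setminus\Sigma_n$.
\end{thm}

We postpone its proof and derive the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Necessity is \eqref{eq:kappa}. The image of $\Phi$ is closed by Lemma~\ref{lem:compact} and dense by Theorem~\ref{thm:count}, so $\Phi$ is onto.

(ii) After a reflection and a relabeling, any ball polyhedron with Gauss image $M$ lies in a given fiber of $\Phi$. The fibers are compact, so we need to show that they are connected.

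Let $\Lambda$ be the set of those $X\in\XX_n$ whose connected component in $\Phi^{-1}(\Phi(X))$ meets $\cl\RR_n$. This set is closed, because $\Phi$ is proper and a Hausdorff limit of compact connected sets is connected. We show that $X\in\Lambda$ whenever $C(X)$ is a triangulation. We use induction on the \emph{excess}, the number of edges minus the number of adjacent pairs of nodes. If it is $0$, then $X$ is regular. Otherwise, take parallel edges $e,e'$, and twist until $e$ disappears, as in Lemma~\ref{lem:twist}(b). By Lemma~\ref{lem:local}(b), the configuration reached is a limit of configurations in which $e$ is replaced by the other diagonal of the quadrilateral. That diagonal joins $A$ to $A'$, so it is parallel to no edge, and the excess has dropped. As $\Lambda$ is closed, it contains the configuration reached, and hence $X$. Generically, no four centers lie on a unit sphere, so the configurations whose type is a triangulation are dense. Thus $\Lambda=\XX_n$.

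Suppose that $\Phi^{-1}(M)$ is the union of two disjoint non-empty compact sets, and take disjoint open neighborhoods $U_1,U_2$ of them. By properness, $M$ has a connected open neighborhood $W$ with $\Phi^{-1}(W)\subset U_1\cup U_2$. Since $\Lambda=\XX_n$, each set $U_s\cap\Phi^{-1}(W)$ contains a non-empty open subset of $\RR_n$. The image of this subset is open, so it meets $W\setminus\Sigma_n$. This contradicts Theorem~\ref{thm:count}.

(iii) Let $P=\B[X]$. Suppose that $F_j\cap F_k$ contains an edge $e'$ and another component. Then some triangulation refining $C(X)$ has an edge $e$ parallel to $e'$. Lemma~\ref{lem:twist}(a) gives infinitely many non-congruent ball polyhedra with the Gauss image of $P$.

Conversely, suppose that every edge of $P$ is the entire intersection of two faces. By (ii), it suffices to show that $X$ is isolated in its fiber. Assume that it is not. If $Y$ is in the fiber and close to $X$, and $T$ refines $C(Y)$, then $L_T(Y)=L_T(X)$ by Lemma~\ref{lem:local}(a), \eqref{eq:chart} and Proposition~\ref{prop:charts}. There are finitely many types, and the configurations of each type form a semialgebraic set. So the curve selection lemma \cite{BCR98} yields a non-constant curve $Y(t)$, $0\leq t<1$, with $Y(0)=X$, which for $t>0$ is smooth and has a constant type $C'$, and along which $L_T$ is constant for some $T$ refining $C'$.

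The polygons $\sigma_v$ of $Y(t)$ are glued from triangles of $T$, so they keep their shape. Hence the velocity is rigid on every cell. By Lemma~\ref{lem:inf}, each sum $\sum_{e\subset F_j\cap F_k}\theta_e$ is constant for $t>0$, and by Lemma~\ref{lem:local}(a) it equals its value at $X$. If $jk$ is a diagonal of a cell of $C(X)$, then by our hypothesis this value is $0$. So no diagonal is drawn, and $C'=C(X)$. This type has no parallel edges, so the velocity is trivial by Lemma~\ref{lem:inf}. Thus $Y(t)$ is constant in $\XX_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The side lengths of the polygons $\sigma_v$ are determined by the dihedral angles, and their angles by the face angles. In case (i), the corresponding dihedral angles of $P$ and $Q$ are equal as well, by the theorem of \cite{BN06} quoted in the introduction. In case (ii), the polygons are triangles, and are determined by their sides. In both cases corresponding polygons are congruent and are glued in the same way. So $P$ and $Q$ have isometric Gauss images, and Theorem~\ref{thm:main}(iii) applies.
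\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Theorem~\ref{thm:count} is an immediate consequence of the following two lemmas. The first says that the number of preimages does not change when the type does.

\begin{lem}\label{lem:constant}
The set $\Sigma_n$ is nowhere dense. For $W$ and $U$ as in Theorem~\ref{thm:count}, the number of points of $U\cap\Phi^{-1}(M)$ is finite, and is the same for all $M\in W\setminus\Sigma_n$.
\end{lem}

As $\MM_n$ is connected, all points of $\MM_n\setminus\Sigma_n$ then have the same number $\nu_n$ of preimages.

\begin{lem}\label{lem:one}
We have $\nu_n=1$ for every $n\geq3$.
\end{lem}

\subsection{Proof of Lemma~\ref{lem:constant}}

Besides the regular configurations, we single out three kinds. We call $X$ a \emph{hinge} if $C(X)$ is a triangulation with exactly one pair of parallel edges. Next, suppose that $C(X)$ has no parallel edges, and that one cell is a quadrilateral while all others are triangles. If a diagonal of the quadrilateral joins two nodes that are also joined by an edge, we call $X$ an \emph{end}. If neither diagonal does, and the four centers of the quadrilateral are not coplanar, we call $X$ a \emph{flip}. Let $\EE$ be the set of all remaining non-regular configurations. By Lemma~\ref{lem:local}, $\EE$ is closed, and hence so is $\Phi(\EE)$.

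\begin{claim}\label{claim:dim}
The topological dimension of $\Sigma_n$ is at most $N-1$, and that of $\Phi(\EE)$ is at most $N-2$.
\end{claim}

\begin{proof}
Let $T$ refine $C(X)$. By \eqref{eq:chart}, Proposition~\ref{prop:charts} and the countable sum theorem for dimension \cite{HW41}, it suffices to confine $L_T(X)$ to finitely many semialgebraic sets of the stated dimension. A semialgebraic map such as $L_T$ does not increase dimension.

Three centers lie on at most two unit spheres. So the condition that four given centers lie on a unit sphere has codimension at least $1$. Imposing it on two different quadruples gives codimension at least $2$, as one sees by considering a center that belongs to only one of them. The condition that four given centers lie on a circle also has codimension at least $2$. If $T$ has parallel edges $e,e'$, then $L_T(X)$ lies in the hyperplane $\ell_e=\ell_{e'}$. This proves the first bound.

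It also proves the second bound if $C(X)$ has a cell with five or more nodes, or two quadrilaterals, or a quadrilateral with coplanar centers. (Four centers on two different unit spheres lie on a circle.) If $C(X)$ is a triangulation with more than one pair of parallel edges, then $L_T(X)$ satisfies two independent linear equations.

In the remaining case, $C(X)$ has one quadrilateral and has parallel edges $e,e'$. Consider all normalized configurations, with no three points collinear, in which the four points of the quadrilateral lie on a unit sphere. They form a semialgebraic set of dimension at most $N-1$. The quadrilateral lies on one side of $e\cup e'$, so small twists preserve this set, as well as $L_T$. Hence all fibers of $L_T$ on this set have positive dimension, and its image has dimension at most $N-2$.
\end{proof}

Now let $X$ be a flip or an end. Let the quadrilateral be the cell of $v$, with nodes $1,2,3,4$ in cyclic order, and put $u_i=v-x_i$. Since $\sigma_v$ is a convex quadrilateral, there is a relation
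\begin{equation}\label{eq:mu}
\sum_{i=1}^4\mu_iu_i=0,\qquad \mu_1,\mu_3>0>\mu_2,\mu_4.
\end{equation}
Let $T$ and $T'$ be the triangulations obtained by drawing the diagonals $13$ and $24$, respectively. Near $L_{T'}(X)$ we have $g_{T'}=g_T\circ f$, where the smooth map $f$ replaces the coordinate of the diagonal $24$ of the spherical quadrilateral by that of the diagonal $13$, and keeps all other coordinates. If the $u_i$ move on $\Sp^2$ with the four sides fixed, then \eqref{eq:mu} gives
\[
0=\Bigl\langle\sum\mu_iu_i,\sum\mu_i\,\delta u_i\Bigr\rangle=\mu_1\mu_3\,\delta\ip{u_1}{u_3}+\mu_2\mu_4\,\delta\ip{u_2}{u_4}.
\]
So the new coordinate has negative derivative with respect to the old one, and $f$ is a local diffeomorphism. Let $Z$ be the hypersurface of Lemma~\ref{lem:local}(b). Near $X$ and in the chart $g_T$, the map $\Phi$ is given by $L_T$ on the side of type $T$, and by
\[
\Psi=f\circ L_{T'}
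\]
on the side of type $T'$. The two expressions agree on $Z$.

\begin{claim}\label{claim:flip}
If $X$ is a flip, then $\Phi$ is a local homeomorphism at $X$.
\end{claim}

\begin{proof}
The main step is to show the following.
\begin{equation}\label{eq:sign}
\text{If $q$ is non-trivial and $\delta\ell_e=0$ for all edges $e$ of $C(X)$, then $\delta\ell_{13}\,\delta\ell_{24}<0$.}
\end{equation}
The four centers are not coplanar, so $v$ is a Voronoi vertex, its Delaunay cell is a tetrahedron $\tau$, and $s=\sum\mu_i\neq0$. As \eqref{eq:sign} is symmetric in the two diagonals, we may assume in its proof that $s>0$.

The Voronoi edge at $v$ that corresponds to the facet of $\tau$ opposite to $x_l$ has a direction $w$ with $\ip{w}{u_i}=c$ for $i\neq l$ and $\ip{w}{u_l}=c-1$. By \eqref{eq:mu}, $c=\mu_l/s$. Thus the Voronoi edges of the triangles $123$ and $134$ enter $\inter P$, while those of $124$ and $234$ leave $P$ and, by convexity, do not return.

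Since $X$ is a flip, $F_1\cap F_3=F_2\cap F_4=\{v\}$. So each of the convex polygons $V_{13}$ and $V_{24}$ meets its circle only at $v$. Neither can have points both inside and outside its circle, for then it would contain an arc. It follows that $V_{13}\setminus\{v\}\subset\inter P$ and $V_{24}\cap\inter P=\emptyset$. Consequently, the edge $13$ is completely surrounded by tetrahedra of $\DD'=\DD\cup\{\tau\}$, and $\tau$ is the only member of $\DD'$ with the edge $24$.

Let $E$ be the set of edges completely surrounded by tetrahedra of $\DD'$. The only edge of $\tau$ in $E$ is $13$, because the others lie in the triangles $124$ and $234$. Every edge of a member of $\DD'$ that is not in $E\cup\{24\}$ has stationary length. Indeed, as in the proof of Lemma~\ref{lem:inf}, it is a side of the quadrilateral, or both its ends belong to $I(v')$ for a vertex $v'\neq v$ of $P$, and the cell of $v'$ is a triangle. Put $z_e=\delta\ell_e$ for $e\in E$, and $z_e=0$ for the other interior edges of $\TT$. The equations $\delta\omega_e=0$, $e\in E$, become
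\[
(Hz)_e=0\quad(e\in E,\ e\neq13),\qquad (Hz)_{13}+\beta\,\delta\ell_{24}=0.
\]
Here $\beta>0$ is the derivative of the dihedral angle of $\tau$ at the edge $13$ with respect to the length of the opposite edge. Hence
\[
z^{\top}Hz=-\beta\,\delta\ell_{13}\,\delta\ell_{24}.
\]
If $\delta\ell_{13}\,\delta\ell_{24}\geq0$, then $z=0$ by Proposition~\ref{prop:IS}. This gives $\delta\ell_{13}=0$, and then $\delta\ell_{24}=0$. So $q$ is rigid on every cell of $C(X)$, and is trivial by Lemma~\ref{lem:inf}. This proves \eqref{eq:sign}.

By \eqref{eq:sign}, $L_T$ is a local diffeomorphism at $X$, and we use it as a coordinate system. In these coordinates, $\Psi$ changes only the coordinate $\ell_{13}$. Its partial derivative in that coordinate is the product of two negative numbers, by \eqref{eq:sign} and the property of $f$ noted above. So on each line in the direction of $\ell_{13}$, the continuous map $\Phi$ agrees at every point with one of two strictly increasing functions, and is therefore strictly increasing. As $\Phi$ fixes the other coordinates, it is a local homeomorphism.
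\end{proof}

\begin{claim}\label{claim:end}
Let $X$ be an end, numbered so that the diagonal $e=13$ is parallel to an edge $e'$ of $C(X)$. In the chart $g_T$, the map $\Phi$ takes a neighborhood of $X$ in $\cl\RR_n$ homeomorphically onto a neighborhood of $L_T(X)$ in the half-space $\ell_e\geq\ell_{e'}$. The regular configurations correspond to the open half-space.
\end{claim}

\begin{proof}
The configurations near $X$ of type $T$ are hinges. Those of type $T'$ are regular, since $e\cup e'$ separates the nodes $2$ and $4$.

The open arcs $\Gamma_{13}\setminus\B[x_2]$ and $\Gamma_{13}\setminus\B[x_4]$ start at $v$ in opposite directions, and neither meets the edge $e'$ of $P$. So their central angles $2\psi_2$ and $2\psi_4$ satisfy $0<\psi_2+\psi_4<\pi$. The midpoints of these arcs are the points of $\Gamma_{13}$ farthest from $x_2$ and from $x_4$. Hence the half-planes bounded by the line $x_1x_3$ and containing $x_2$ and $x_4$ enclose the angle $\psi_2+\psi_4$. In particular, the four centers are not coplanar. Under the twist of Lemma~\ref{lem:twist}(a), the two arcs move apart, and this angle becomes $\psi_2+\psi_4+t$. So $\ell_{24}$ has positive derivative at $t=0$.

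If $q$ lies in the kernel of the differential of $L_{T'}$, then all six distances between $x_1,\dots,x_4$ are stationary, because $e'$ is an edge of $T'$. So $q$ is rigid on every cell of $C(X)$, and is trivial by Lemma~\ref{lem:inf}. Hence $\Psi$ is a local diffeomorphism at $X$. On $Z$ it agrees with $L_T$, so it maps $Z$ locally onto the hyperplane $\ell_e=\ell_{e'}$, and the two sides of $Z$ onto the two sides of this hyperplane.

Along the twist, all coordinates of $L_{T'}$ except $\ell_{24}$ are constant. Thus the coordinate $\ell_e$ of $\Psi(X^t)$ decreases, while $\ell_{e'}$ is constant. For $t>0$, the type of $X^t$ is $T$. Therefore $\Psi$ maps the side of type $T$ to $\ell_e<\ell_{e'}$, and the regular side to $\ell_e>\ell_{e'}$. On the closure of the regular side, $\Phi$ is given by $\Psi$.
\end{proof}

The ends come in pairs. Indeed, by Lemma~\ref{lem:twist}, the twist starting at an end $X$ runs through hinges of type $T$ until $e'$ disappears. There it reaches an end $\widehat X$, for which the roles of $e$ and $e'$ are exchanged, and the same procedure leads from $\widehat X$ back to $X$. The whole twist lies in one fiber of $\Phi$, and $L_T(\widehat X)=L_T(X)$. By Claim~\ref{claim:end}, the regular configurations near $X$ cover the side $\ell_e>\ell_{e'}$ once, and those near $\widehat X$ cover the side $\ell_e<\ell_{e'}$ once. The hyperplane itself corresponds locally to points of $\Sigma_n$. So each point outside $\Sigma_n$ and close to $\Phi(X)$ has exactly one preimage near $\{X,\widehat X\}$.

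We can now finish the proof. By Claim~\ref{claim:dim}, $\Sigma_n$ is nowhere dense. Let $M\in W\setminus\Phi(\EE)$, and put
\[
K=U\cap\Phi^{-1}(M)\cap\cl\RR_n.
\]
This compact set consists of regular configurations, flips and ends, since a hinge has a neighborhood of hinges. Near each point of $K$, the map $\Phi$ is injective on $\cl\RR_n$, so $K$ is finite. With each end, $K$ contains its partner, because the twist joining them is connected and so stays in $U$.

If $M_1\notin\Sigma_n$ is close to $M$, then its preimages are regular, and by properness those in $U$ are close to $K$. Their number is therefore the number of regular configurations and flips in $K$, plus the number of pairs of ends in $K$. Denote this number by $\nu(M)$. As $\Sigma_n$ is nowhere dense, $\nu$ is locally constant on $W\setminus\Phi(\EE)$. A set of dimension at most $N-2$ does not disconnect a connected $N$-manifold \cite[Chapter~IV]{HW41}. So $\nu$ is constant by Claim~\ref{claim:dim}, and Lemma~\ref{lem:constant} follows.

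\subsection{Proof of Lemma~\ref{lem:one}}

We use induction on $n$. For $n=3$, the Gauss image is a doubled triangle, and the distances between its cone points determine those between the centers. So $\nu_3=1$.

Let $n\geq4$ and $\nu_{n-1}=1$. Take $M'\in\MM_{n-1}\setminus\Sigma_{n-1}$ and its unique preimage $X'$, which is regular. Choose a vertex $v$ of $\B[X']$ and an interior point $u$ of the triangle $\sigma_v$. Let $p$ be the corresponding point of $M'$. Put $x_n=v-u$ and $X=(X',x_n)$, and let $T$ be obtained from $C(X')$ by splitting the cell of $v$ into three triangles at a new node $n$. Then $g_T(L_T(X))=(M',p)$, the surface $M'$ with $p$ as an additional labeled point.

We have $u=\sum_{i\in I(v)}\lambda_i(v-x_i)$, with $\lambda_i>0$ and $\sum\lambda_i>1$. Every $y\in\B[X']$ satisfies $\ip{y-v}{v-x_i}\leq-|y-v|^2/2$ for $i\in I(v)$. Hence $\ip{y-v}{u}<-|y-v|^2/2$ if $y\neq v$. This says that $\B[X']\setminus\{v\}$ lies in the interior of $\B[x_n]$. If $x_n$ is moved slightly in the direction $-u$, its ball cuts off a small neighborhood of $v$ and creates a triangular face. So there are regular configurations $X^m\to X$ of type $T$. Since $\Phi$ is open on $\RR_n$, we may choose them with $\Phi(X^m)\notin\Sigma_n$. In particular, $\nu_n\geq1$. Note that $\Phi(X^m)\to(M',p)$.

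Suppose that $\nu_n\geq2$, and choose $Y^m\neq X^m$ with $\Phi(Y^m)=\Phi(X^m)$. The $Y^m$ are regular. We may assume that they all have the same type $T_0$ and converge to some $Y=(Y',y_n)$. By Lemma~\ref{lem:compact}, $Y'\in\XX_{n-1}$, $\B[Y^m]\to\B[Y']$, and we may assume that the $n$th face shrinks to a point $z$. The node $n$ has at least three distinct neighbors in $T_0$, so $z$ is a vertex of $\B[Y']$. Put $u'=z-y_n$.

\begin{claim}\label{claim:limit}
We have $u'\in\sigma_z$, and $\Phi(Y^m)$ converges to $\Phi(Y')$ with the point $u'$ of $\sigma_z$ as an additional labeled point.
\end{claim}

\begin{proof}
The proof of Lemma~\ref{lem:local}(a) applies with one change: the $n$th face lies inside the small disk around $z$. So $T_0$ is obtained by subdividing the cells of $C(Y')$, and the only new node is $n$, which lies in the cell of $z$. The triangles of $\Phi(Y^m)$ that do not contain $n$ converge to non-degenerate triangles spanned by vertices of the polygons of $\Phi(Y')$.

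The neighbors $a$ of $n$ give vertices $z-y_a$ of $\sigma_z$, which span a convex polygon $\Pi$. The triangles containing $n$ converge to the possibly degenerate triangles with apex $u'$ over the sides of $\Pi$. These limits are non-negatively oriented, so $u'\in\Pi$, and they tile $\Pi$. The distances between the cone points are bounded away from $0$, so $u'$ is not a vertex of $\Pi$. Hence at most one triangle degenerates. If none does, the claim follows from the continuity of $g_{T_0}$.

Otherwise, $u'$ lies inside a side $ab$ of $\Pi$. Let $abc$ be the triangle of $T_0$ across this side from $nab$. Here $c\neq n$, since $T_0$ has no parallel edges and $n\geq4$. In $\Phi(Y^m)$, these two triangles form a convex quadrilateral, which converges to the triangle $abc$ with a labeled point inside the side $ab$. Replace the diagonal $ab$ of this quadrilateral by $nc$. This does not change the metric, and in the new triangulation no triangle degenerates. The claim follows as before.
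\end{proof}

Comparing the two limits of $\Phi(Y^m)=\Phi(X^m)$, we get $\Phi(Y')=M'$, and so $Y'=X'$. Since $M'$ has no non-trivial isometry preserving the orientation and the labels, the additional labeled points agree as well. Thus $z=v$ and $u'=u$, which gives $Y=X$ and $T_0=T$. Now $L_T(Y^m)$ and $L_T(X^m)$ both tend to $L_T(X)$, and they have the same image under $g_T$. By Proposition~\ref{prop:charts}, they are equal for large $m$.

However, $L_T$ is injective near $X$. Indeed, the edges of $C(X')$ determine the first $n-1$ points locally, as $X'$ is regular. The three remaining lengths determine the last point locally, because $x_n$ is not in the plane of the three centers of $I(v)$: the point $u$ lies strictly inside the circle circumscribed about $\sigma_v$. Hence $Y^m=X^m$ for large $m$. This contradiction proves Lemma~\ref{lem:one}, and with it Theorem~\ref{thm:count}.

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

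We start from two convex triangular prisms with the same edge lengths, and bend their quadrilateral faces onto large spheres. For $h\in\{\frac12,-\frac12\}$, let
\[
a=(h,0,0),\quad a'=(h+1,0,0),\quad b_\pm=(0,1,\pm1),\quad b'_\pm=(1,2,\pm2).
\]
The pairs $\{a,a'\}$, $\{b_+,b_+'\}$ and $\{b_-,b_-'\}$ lie on three non-coplanar rays from $o=(-1,0,0)$, with the unprimed point nearer to $o$ in each case. So the convex hull $K_h$ of the six points is a combinatorial prism, with triangular faces $ab_+b_-$ and $a'b_+'b_-'$. The squared lengths of its edges are
\[
|ab_\pm|^2=\tfrac94,\quad |a'b_\pm'|^2=\tfrac{33}4,\quad |aa'|^2=1,\quad |b_\pm b_\pm'|^2=3,\quad |b_+b_-|^2=4,\quad |b_+'b_-'|^2=16,
\]
for both values of $h$. The remaining squared distances are $(1-h)^2+8$, $(1+h)^2+2$ and $11$. The value $\frac{41}4$ occurs only for $h=-\frac12$, so the two prisms are not congruent.

Fix $h$. Keep $b_\pm$ and $b_\pm'$ in place, and move $a$ and $a'$ in the first coordinate plane so that all nine edge lengths are preserved. This imposes three conditions on four coordinates, with independent gradients $(h,-1,0,0)$, $(0,0,h,-2)$ and $(-1,0,1,0)$. So there is a smooth motion $a(s),a'(s)$, with initial velocities $(1,h,0)$ and $(1,h/2,0)$. The signed volume of the tetrahedron $a(s)a'(s)b_+b_+'$ is a non-zero constant multiple of the planar determinant $\det(a(s)-o,\,a'(s)-o)$. The derivative of this determinant at $s=0$ is
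\[
(h+1)\tfrac h2-(h+2)h=-\tfrac12h(h+3)\neq0.
\]
Thus the volume changes sign at $s=0$.

At $s=0$ the four points do not lie on a circle, since $|oa|\,|oa'|=(h+1)(h+2)\neq6=|ob_+|\,|ob_+'|$. So for small $|s|$ they lie on a unique sphere or plane $c|y|^2+\ip{w}{y}+d=0$. By Cramer's rule, the coefficients may be chosen continuous in $s$, with $c$ equal to the signed volume, and $w\neq0$ at $s=0$. Hence the signed curvature of this sphere passes continuously through $0$ and changes sign. For every large $R$, we can therefore choose $s$, with $s\to0$ as $R\to\infty$, so that the sphere has radius $R$ and its center is on the inner side of the face $aa'b_+'b_+$ of $K_h$. By symmetry, the same then holds for the face $aa'b_-'b_-$. The other three faces are two triangles and an isosceles trapezoid. Each of them is inscribed in a circle, and so also in a sphere of radius $R$ with center on the inner side.

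As $R\to\infty$, the five balls bounded by these spheres converge to the five half-spaces defining $K_h$. So for large $R$, each ball has the points of its own face on its boundary, and the remaining points in its interior. Rescale by $1/R$, and let $X_h$ be the resulting sequence of six points. It belongs to $\XX_6$ for large $R$, since before rescaling the points are close to the vertices of the fixed polytope $K_h$. The centers of the five balls are vertices of $\B[X_h]$, and their index sets are the vertex sets of the faces of $K_h$. They contribute $1+1+2+2+2=8$ to the sum in \eqref{eq:euler}, so there are no other vertices. After magnification, each polygon $\sigma_v$ is close to a congruent copy of the corresponding face of $K_h$, so the cyclic orders agree. Thus $C(X_h)$ is the boundary complex of the prism, and $\B[X_h]$ is a standard ball polyhedron with the face lattice of the triangular bipyramid.

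Use the same large $R$ for both values of $h$. The numbers $\ell_e$ are then the same for the two ball polyhedra, and hence so are the dihedral angles. The sets $X_{1/2}$ and $X_{-1/2}$ are not congruent, since after magnification by $R$ they are close to the vertex sets of non-congruent prisms. A ball polyhedron determines its reduced set of centers, so $\B[X_{1/2}]$ and $\B[X_{-1/2}]$ are not congruent either. By Theorem~\ref{thm:rigid}(i), their corresponding face angles are not all equal. This proves Theorem~\ref{thm:example}.

\end{document}
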